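\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\yb{\overline y}
\def\ymin{y_{\min}}
\def\ymax{y_{\max}}
\def\hf{\tfrac12}
\def\one{\mathbf 1}
\def\Var{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[An evolving Allee threshold: pushed vs. pulled]{When the Allee threshold evolves during an invasion: pushed vs. pulled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study invasion fronts in the nonlocal model of Alfaro, Girardin, Hamel and Roques, where the Allee threshold is a heritable trait. It has been predicted that evolution can turn a pushed front into a pulled one. We prove that it does, and we determine the whole motion of the front in the limit of small mutations. The front is first pushed and accelerates according to an explicit secant law. At a finite time it is taken over by the descendants of individuals that left it much earlier, and from then on it is pulled. The switch is discontinuous: both the speed and the dominant trait jump. It always occurs after the Allee effect has become weak, but strictly before the trait reaches the value that separates pushed from pulled fronts in the absence of evolution.
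\end{abstract}

\keywords{Allee effect, pushed and pulled fronts, small mutations, structured population}
\subjclass[2020]{35K57, 35B25, 35C07, 92D15, 92D25}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Position of the problem}
Alfaro, Girardin, Hamel and Roques \cite{AGHR} introduced the equation
\[
u_t=du_{xx}+\alpha u_{\theta\theta}+u(\rho-\theta)(1-\rho),\qquad \rho(t,x)=\int_{\theta_{\min}}^{\theta_{\max}}u(t,x,\theta)\,d\theta,
\]
with $x\in\R$, $\theta_{\max}<1$ and Neumann conditions in $\theta$. Each individual carries its own Allee threshold $\theta$, which is modified by mutations. The paper \cite{AGHR} deals with persistence and extinction. It leaves propagation open, and predicts that fronts may change from pushed to pulled. Our aim is to prove this for small $\alpha$, and to find when and how the change takes place.

We rescale $x$ so that $d=\hf$, write $\alpha=\ep^2/2$, and use the trait
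\[
y=\hf-\theta\in Y=[\ymin,\ymax].
\]
The density $u=u^\ep$ and its mass $\rho=\rho^\ep=\int_Yu\,dy$ then satisfy
\begin{equation}\label{eq}
u_t=\hf u_{xx}+\tfrac{\ep^2}2u_{yy}+V(\rho,y)u,\qquad V(\rho,y):=(1-\rho)\big(\rho+y-\hf\big),
\end{equation}
with $u_y=0$ on $\partial Y$. The founders occupy a half-line and have traits close to some $y_0$, where
\begin{equation}\label{param}
-\hf<\ymin<y_0,\qquad 0<y_0<1\le\ymax.
\end{equation}
Thus their threshold lies in $(-\hf,\hf)$, which is exactly the range of invading pushed fronts, and $\theta_{\min}\le-\hf$. Precisely, $u_0^\ep\ge0$ is bounded and uniformly continuous, its mass $\rho_0$ does not depend on $\ep$, and, for some $R_0>0$ and as $\ep\to0$,
\begin{equation}\label{data}
\begin{gathered}
\one_{x\le-R_0}\le\rho_0\le\one_{x\le R_0},\qquad \ep\log\|u_0^\ep\|_\infty\to0,\\
\operatorname{supp}u_0^\ep\subset\R\times[y_0-o(1),y_0+o(1)].
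\end{gathered}
\end{equation}
Traits change by an amount of order one in the slow variables $\tau=\ep t$, $X=\ep x$.

\subsection{Biological context}
A pulled invasion is driven by the few individuals ahead of the front, and a pushed one by the bulk of the front \cite{St,GGHR}. The difference matters for the rate of spread, and also for genetic diversity, which only pushed fronts retain. An Allee effect is the usual cause of a pushed front. However, the low densities at the front select for resistance to it. Erm and Phillips \cite{EP} observed in individual-based simulations that this selection transforms pushed waves into pulled ones. Their observation motivated the prediction in \cite{AGHR}.

\subsection{Mathematical context}
If the trait is frozen at $y>0$, the mass solves
\begin{equation}\label{scalar}
\rho_t=\hf\rho_{xx}+f_y(\rho),\qquad f_y(\rho):=\rho V(\rho,y).
\end{equation}
We recall the classical facts \cite{AW,HR}. For each admissible speed $c$ there is a unique decreasing wave $\Phi_{y,c}(x-ct)$ from $1$ to $0$ with $\Phi_{y,c}(0)=\hf$. The smallest admissible speed is
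\[
c^*(y)=y\quad(0<y\le1),\qquad c^*(y)=\sqrt{2y-1}\quad(y\ge1).
\]
For $0<y<1$ the minimal wave is pushed, and its profile $\Phi(z)=(1+e^z)^{-1}$ does not depend on $y$. For $y>\hf$ all speeds $c>c^*(y)$ are admissible. These faster waves are pulled: $\Phi_{y,c}$ and $-\Phi_{y,c}'$ are equivalent at $+\infty$ to positive multiples of $e^{-vz}$, where $v$ is the smaller root of
\begin{equation}\label{disp}
\hf v^2-cv+y-\hf=0.
\end{equation}

Small mutation limits are usually described by Hamilton--Jacobi equations \cite{DJMP,PB}. For populations structured by space and trait, see \cite{BM,LLP}, the formal law for the trait at the edge of a front in \cite{B+}, and the optimal trajectories of \cite{CHMT}. These works concern logistic growth. With an Allee effect, evolutionary rescue was proved in \cite{AD} for a model that follows only the mean threshold, and deleterious mutations in expanding waves are studied in \cite{MOP}.

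Two earlier ideas are close to ours. First, the fate of a rare mutant in a given pushed wave reduces to a linear eigenvalue problem, as in Korolev's work \cite{K}. Second, for Fisher--KPP equations, a favorable patch with prescribed motion acts on large scales through its principal eigenvalue, and can lock a front or pull it from a distance \cite{GGM,LNY}. In \eqref{eq} the favorable patch is the front itself. Its position and its microscopic shape are both unknown, and there is no comparison principle. To our knowledge, neither the law of motion nor the switch has been established before in this model.

\subsection{Summary of the main results}
Set $E(y)=\hf c^*(y)^2$ for $y>0$ and $E(y)=0$ for $y\le0$. For $0\le\tau\le\tau^\sharp:=\arccos y_0$, let
\[
q(\tau)=\frac{y_0}{\cos\tau},\qquad P(\tau)=\int_0^\tau q=y_0\log\frac{1+\sin\tau}{\cos\tau}.
\]
For $0\le s\le\min(\tau,\tau^\sharp)$, define
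\begin{equation}\label{G}
G(s,\tau)=\max_{y(\cdot)}I(s,y),\qquad
I(s,y):=\int_0^s\Big(E(y)-\frac{q^2}2\Big)+\int_s^\tau\Big(y-\frac12\Big)-\int_0^\tau\frac{\dot y^2}2,
\end{equation}
where $y\in H^1((0,\tau);Y)$ and $y(0)=y_0$. The maximizer is unique. Let $\tau_*$ be the smallest $\tau\in(0,\tau^\sharp]$ such that
\begin{equation}\label{switch}
2(\tau-s)G(s,\tau)\ge\big(P(\tau)-P(s)\big)^2\quad\text{for some }s\in[0,\tau),
\end{equation}
and let $s_*<\tau_*$ be the smallest such $s$ at $\tau=\tau_*$. Both exist by Lemma~\ref{lem:switch}. The front will be located at
\begin{equation}\label{Gamma}
\Gamma(\tau)=\begin{cases}P(\tau),&\tau\le\tau_*,\\[2pt]
\max\big\{P(s)+\sqrt{2(\tau-s)G(s,\tau)}:\ 0\le s\le s_*,\ G(s,\tau)\ge0\big\},&\tau\ge\tau_*.\end{cases}
\end{equation}
Put $s(\tau)=\tau$ for $\tau<\tau_*$, and let $s(\tau)$ be the smallest maximizer in \eqref{Gamma} for $\tau\ge\tau_*$. Let $y_\tau$ be the maximizer for $G(s(\tau),\tau)$, and $b(\tau)=y_\tau(\tau)$. Let $X_\tau$ be equal to $P$ on $[0,s(\tau)]$ and affine on $[s(\tau),\tau]$, with $X_\tau(\tau)=\Gamma(\tau)$. Finally, $c(\tau)$ denotes the right derivative of $\Gamma$.

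\begin{thm}[From pushed to pulled]\label{thm}
Assume \eqref{param}--\eqref{data}. There is an at most countable set $N\subset[\tau_*,\infty)$, containing $\tau_*$, such that the following holds as $\ep\to0$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Position.} For every $\tau>0$, $\rho^\ep(\tau/\ep,X/\ep)\to\one_{X<\Gamma(\tau)}$, uniformly for $X$ outside any neighborhood of $\Gamma(\tau)$.
\item \emph{Shape and trait.} For $\tau>0$, $\tau\notin N$, there are points $\xi_\ep$ with $\ep\xi_\ep\to\Gamma(\tau)$ such that
\[
u^\ep(\tau/\ep+t,\xi_\ep+x,y)\,dy\rightharpoonup\Phi_{b(\tau),c(\tau)}\big(x-c(\tau)t\big)\,\delta_{b(\tau)},
\]
locally uniformly in $(t,x)\in\R^2$. If $\tau<\tau_*$, then $b(\tau)=c(\tau)=y_0/\cos\tau$ and the limit is the pushed wave $\Phi$. If $\tau>\tau_*$, then $b(\tau)>\hf$, $c(\tau)>c^*(b(\tau))$ and the limit is a pulled wave.
\item \emph{Ancestors.} Let $\tau\notin N$, $0<\sigma<\tau$ and $r>0$. Let $w^\ep$ solve the linear Neumann problem $w_t=\hf w_{xx}+\frac{\ep^2}2w_{yy}+V(\rho^\ep,y)w$ for $t>\sigma/\ep$, starting from the restriction of $u^\ep(\sigma/\ep)$ to
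\[
\big\{(x,y):\ |\ep x-X_\tau(\sigma)|+|y-y_\tau(\sigma)|\ge r\big\}.
\]
Then $w^\ep(\tau/\ep,\xi_\ep+x,y)\to0$ locally uniformly in $\R\times Y$. If $\tau<\tau_*$, then $X_\tau=\Gamma$ on $[0,\tau]$. If $\tau>\tau_*$, then $X_\tau>\Gamma$ on $(s(\tau),\tau)\supset(s_*,\tau)$.
\item \emph{The switch.} One has
\[
\hf<q(\tau_*)<1,\qquad b(\tau_*)>q(\tau_*),\qquad c(\tau_*)>q(\tau_*).
\]
The functions $b$ and $c$ are right-continuous, and $\Gamma(\tau)/\tau\to c^*(\ymax)$ as $\tau\to\infty$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}\hline
&$\tau<\tau_*$&$\tau>\tau_*$\\\hline
Threshold at the front&$\hf-y_0/\cos\tau>-\hf$&$\hf-b(\tau)<0$\\\hline
Speed&equal to $c^*(b)$&larger than $c^*(b)$\\\hline
Ancestors&always in the front&ahead of it since $s(\tau)\le s_*$\\\hline
Type of front&pushed&pulled\\\hline
\end{tabular}
\medskip
\caption{The two phases of the invasion.}\label{table}
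\end{table}

Table~\ref{table} summarizes the result. One might expect the front to follow the minimal wave of its current trait, and to become pulled continuously when its threshold crosses $-\hf$. By (iv), this never happens. The pushed phase ends abruptly while the threshold is in $(-\hf,0)$.

The reason is the following. A rare type $y$ gains $E(y)$ per unit time inside the front and only $y-\hf$ ahead of it, while moving at velocity $v$ costs $v^2/2$. Since the front accelerates, following it costs more than moving along a chord. Condition \eqref{switch} says that a family which leaves the front at time $s$ and follows the chord has reached a density of order one when the front arrives at time $\tau$.

\subsection{Scope and open questions}
Theorem~\ref{thm} concerns the limit $\ep\to0$ at fixed $\tau$. It does not describe $t\to\infty$ at fixed $\ep$. We do not treat $\theta_{\min}>-\hf$, where a pulled phase could be followed by a second pushed one. We also do not determine whether $N=\{\tau_*\}$. Finally, the ancestors pass through exponentially small densities, and it would be interesting to know how a finite population size delays the switch.

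\subsection{Organization of the paper}
Section~\ref{s:prelim} contains the analytic tools, which reduce exponential growth to an optimization over paths. Section~\ref{s:opt} solves this optimization problem. Section~\ref{s:main} treats the two phases in turn and proves Theorem~\ref{thm}.

\section{Preliminaries}\label{s:prelim}

We often omit the superscript $\ep$. Positive constants denoted by $C$ or $\kappa$ do not depend on $\ep$.

\subsection{Global bounds and local limits}
Local well-posedness is proved in \cite[Section~2.2]{AGHR}. Let $\yb$ and $\Var$ be the mean and the variance of the probability measure $u\,dy/\rho$. Then
\begin{equation}\label{rho}
\rho_t=\hf\rho_{xx}+\rho V(\rho,\yb).
\end{equation}
Hence $0<\rho<1$ for $t>0$, $V$ is bounded, and the solution is global. If $H_t$ is the kernel of $e^{t\partial_x^2/2}$, then
\begin{equation}\label{gauss}
\rho\le e^{Ct}H_t*\rho_0,\qquad 1-\rho\le e^{Ct}H_t*(1-\rho_0).
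\end{equation}
The bound on the Neumann heat kernel in $y$ gives $u\le C/\ep$ for $t\ge1$. So, for $\varphi\in C^2(Y)$, the function $\int\varphi u\,dy$ solves the heat equation with the bounded source $\int V\varphi u\,dy+O(\ep)$. These functions are uniformly H\"older continuous for $t\ge2$, and by Schauder estimates so are $\rho_t$ and $\rho_{xx}$.

Consequently, if $\ep_n\to0$ and $t_n\to\infty$, a subsequence of $u^{\ep_n}(t_n+t,x_n+x,y)\,dy$ converges weakly, locally uniformly in $(t,x)$, to measures $\nu(t,x,dy)$, and the masses converge in $C^{1,2}_{\rm loc}$. We call $\nu$ a \emph{local limit}. It solves \eqref{eq} with $\ep=0$. For $\varphi\ge0$, the function $\int\varphi\,d\nu$ solves a linear heat equation with bounded potential, so it is either positive or identically zero. Thus the support of $\nu$ does not depend on $(t,x)$. If $\nu\ne0$, its mass solves \eqref{rho} and
\begin{equation}\label{fisher}
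\yb_t=\hf\yb_{xx}+\frac{\rho_x}\rho\,\yb_x+(1-\rho)\Var.
\end{equation}

\subsection{A Liouville lemma}
The next lemma combines the barriers of Fife--McLeod and Rothe \cite{FM,Ro} with the sliding method, as in \cite{BH}.

\begin{lem}[Identification of waves]\label{lem:liou}
Let $0<\rho<1$ solve \eqref{scalar} for $t\le0$. Suppose that, for some function $\xi$, $\rho(t,\xi(t)+z)\to1$ as $z\to-\infty$, uniformly in $t$. Suppose also that one of the following holds for all $t\le0$, $z\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $\rho(t,\xi(t)+z)\le Ce^{-\mu z}$, where $0<y<1$ and $\max(0,2y-1)<\mu<1$; in this case put $c=y$;
\item $\xi(t)=ct$ and $|\rho(t,ct+z)-e^{-vz}|\le Ce^{-\mu z}$, where $y>\hf$, $c>c^*(y)$, $v$ is the smaller root of \eqref{disp}, and $v<\mu<c$.
\end{enumerate}
Then $\rho$ is a translate of $\Phi_{y,c}(x-ct)$.
\end{lem}

\begin{proof}
In both cases,
\begin{equation}\label{margin}
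f_y'(0)+\hf\mu^2-c\mu<0,\qquad f_y'(1)<0.
\end{equation}
In case (a), consider
\[
\rho^\pm=\Phi(z^\pm)\pm\eta e^{-\lambda t}\min(1,e^{-\mu z^\pm}),\qquad z^\pm=x-yt\mp\big(a+A\eta(1-e^{-\lambda t})\big).
\]
Take $\lambda$ small, then $A$ large, then $\eta$ small. Then $\rho^+$ and $\rho^-$ are a super- and a subsolution for $t\ge0$. For large $|z^\pm|$ this follows from \eqref{margin}. For bounded $z^\pm$ the term $A\lambda\eta e^{-\lambda t}|\Phi'|$ dominates, and the corners have the right sign. Since $\mu<1$, there is an $a$ such that $\rho^\pm(0,\cdot)$ enclose $\rho(t',\xi(t')+\cdot)$ for every $t'\le0$. By comparison $\xi(t)-yt$ is bounded, so we may take $\xi(t)=ct$ in this case too.

Let $U(t,z)=\rho(t,ct+z)$, fix $h\in\R$, and set $w_a=U(t+h,z-a)-U(t,z)$ for $a\ge0$ and $t\le\min(0,-h)$. Its negative part is $O(\min(1,e^{-\mu z}))$. There is an $R$, independent of $a$, such that $w_a\ge0$ on $\{|z|\le R\}$ implies $w_a\ge0$ everywhere. Indeed, where $w_a<0$ and $|z|\ge R$, both values of $U$ are close to $0$ or both are close to $1$. By \eqref{margin} the negative part is then at most $Ce^{-\lambda(t-t')}\min(1,e^{-\mu z})$ for $t\ge t'$, and we let $t'\to-\infty$.

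By Harnack's inequality $\sup_{|z|\le R}U<1$, so $w_a\ge0$ for large $a$. Decrease $a$ as long as this holds, down to some $a_*\ge0$. If $a_*>0$, then $\inf_{|z|\le R}w_{a_*}=0$. By the strong maximum principle, a limit of time translates of $U$ satisfies $U(t+h,z-a_*)=U(t,z)$ for all sufficiently negative $t$. This contradicts the uniform limits as $z\to\pm\infty$. Hence $a_*=0$ for every $h$, and $U$ is independent of $t$ and nonincreasing in $z$.
\end{proof}

The barriers $\rho^\pm$ also enclose the solution of \eqref{scalar} with $y=y_0$ and datum $\rho_0$. Therefore the distance from this solution to the translates of $\Phi$ tends to $0$ in $C^2(\R)$ as $t\to\infty$.

\subsection{A principal eigenvalue problem}
For $p:\R\to[0,1]$ and an open interval $J$, set
\[
\mathcal E_J[p](y)=\sup\Big\{\int\big(V(p,y)\phi^2-\hf\phi'^2\big):\ \phi\in C_c^\infty(J),\ \|\phi\|_2=1\Big\},\qquad\mathcal E=\mathcal E_\R.
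\]
This quantity is nondecreasing and $1$-Lipschitz in $y$, and Lipschitz in $p\in L^\infty$. If $p(-\infty)=1$ and $p(+\infty)=0$, the top of the essential spectrum is $(y-\hf)_+$, so that $\mathcal E[p](y)\ge(y-\hf)_+$.

\begin{lem}[On the eigenvalue of a wave]\label{lem:eig}
One has $\mathcal E[\Phi]=E$. If $y>\hf$ and $c>c^*(y)$, then $\mathcal E[\Phi_{y,c}](y)<\hf c^2$.
\end{lem}

\begin{proof}
For any wave, $\phi=e^{cz}\Phi_{y,c}$ is a positive solution of $\hf\phi''+V(\Phi_{y,c},y)\phi=\hf c^2\phi$. If $c=y\in(0,1)$, it belongs to $H^1$, so $\mathcal E[\Phi](y)=\hf y^2$. The values for $y\le0$ and $y\ge1$ follow from the properties just listed.

If $c>c^*(y)$, positivity of $\phi$ gives $\mathcal E\le\hf c^2$. Since $\hf c^2>y-\hf$, equality would produce an $L^2$ eigenfunction. It would be proportional to $\phi$, because both decay at $-\infty$. But $\phi$ grows like $e^{(c-v)z}$ at $+\infty$.
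\end{proof}

\subsection{Exponential bounds}
A \emph{path} is a map $\gamma=(X,y)\in H^1((0,\tau);\R\times Y)$ with $X(0)\le0$ and $y(0)=y_0$. For a bounded upper semicontinuous function $g(\sigma,X,y)$, define the action and its value by
\[
\mathcal A_g(\gamma)=\int_0^\tau\big(g(\sigma,\gamma)-\hf|\dot\gamma|^2\big)d\sigma,\qquad S_g(\tau,Z)=\sup_{\gamma(\tau)=Z}\mathcal A_g(\gamma).
\]
We shall often use the following consequence of weak compactness in $H^1$ and Fatou's lemma.
\begin{enumerate}[label=(C)]
\item Let $g_n$ be uniformly bounded, with $\limsup g_n(\sigma_n,Z_n)\le g(\sigma,Z)$ whenever $(\sigma_n,Z_n)\to(\sigma,Z)$. Let $\gamma_n$ have bounded durations and endpoints, with $\mathcal A_{g_n}(\gamma_n)$ bounded below. Then a subsequence converges uniformly to a path $\gamma$ with $\mathcal A_g(\gamma)\ge\limsup\mathcal A_{g_n}(\gamma_n)$.
\end{enumerate}
In particular, maximizing paths exist and $S_g$ is upper semicontinuous.

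Given functions $p^\ep(t,x)\in[0,1]$, let $w^\ep$ solve the Neumann problem
\begin{equation}\label{lin}
w_t=\hf w_{xx}+\tfrac{\ep^2}2w_{yy}+V(p^\ep,y)w,\qquad w(0)=u_0^\ep.
\end{equation}
Let $\psi(\tau,X,y)$ be the upper limit of $\ep\log w^\ep(t,x,y')$ as $\ep\to0$ and $(\ep t,\ep x,y')\to(\tau,X,y)$. Define
\[
g_0(\sigma,X,y)=\lim_{r\downarrow0}\ \limsup_{\ep\to0}\ \mathcal E_{((X-r)/\ep,(X+r)/\ep)}[p^\ep(\sigma/\ep,\cdot)](y).
\]
The two lemmas below also hold along subsequences. The first uses weighted estimates in the style of Agmon \cite{Ag}, and the second an inequality of Donsker--Varadhan type \cite{DV}.

\begin{lem}[Upper bound]\label{lem:up}
If $g(\sigma,\cdot)\ge g_0(\sigma,\cdot)$ for a.e. $\sigma<\tau$, then $\psi(\tau,\cdot)\le S_g(\tau,\cdot)$. If, at a time $\sigma_0/\ep<\tau/\ep$, the solution is truncated to $\{(\ep x,y)\in D\}$ with $D$ closed, the same bound holds with the supremum restricted to paths such that $\gamma(\sigma_0)\in D$.
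\end{lem}

\begin{proof}
By heat kernel bounds, $\psi(0,\cdot)$ is nonpositive and equals $-\infty$ outside $(-\infty,0]\times\{y_0\}$. Likewise the truncated solution has $\psi(\sigma_0,\cdot)=-\infty$ outside $D$. It is therefore enough to prove that, for $0\le\sigma_0<\tau$ and for solutions bounded by $e^{C/\ep}$ at time $\sigma_0/\ep$,
\begin{equation}\label{dpp}
\psi(\tau,\bar Z)\le\sup_{\gamma(\tau)=\bar Z}\Big\{\psi(\sigma_0,\gamma(\sigma_0))+\int_{\sigma_0}^\tau\big(g-\hf|\dot\gamma|^2\big)\Big\}.
\end{equation}
Take bounded Lipschitz functions $g_k\downarrow g$ with $g_k\ge g+1/k$, and $g_k\ge\max V$ for $|X|\ge k$. Let $\lambda^\ep(\sigma)$ be the supremum over $y$ of the top of the spectrum of
\[
\hf\partial_x^2+V(p^\ep(\sigma/\ep,x),y)-g_k(\sigma,\ep x,y).
\]
For a.e. $\sigma$, cover $[-k,k]$ by finitely many intervals in $X$ on which the corresponding Dirichlet eigenvalue is negative for small $\ep$. This can be done for all $y$ at once by the Lipschitz bounds. A quadratic partition of unity in $X$ costs $O(\ep^2)$, so $\limsup\lambda^\ep(\sigma)\le0$.

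The function
\[
Q(\sigma,Z)=\sup_{\gamma(\sigma)=Z}\Big\{\int_\sigma^\tau\big(g_k-\hf|\dot\gamma|^2\big)-k|\gamma(\tau)-\bar Z|\Big\}
\]
is Lipschitz, is at most $C_k-k|Z-\bar Z|$, and satisfies $Q_\sigma+\hf|\nabla Q|^2+g_k\le0$ a.e. by dynamic programming. Put $\tilde w=we^{Q(\ep t,\ep x,y)/\ep}$. Integration by parts gives
\[
\frac12\frac d{dt}\|\tilde w\|_2^2\le\iint\Big(-\hf\tilde w_x^2+\big(V+Q_\sigma+\hf|\nabla Q|^2\big)\tilde w^2\Big)\le\lambda^\ep(\ep t)\|\tilde w\|_2^2.
\]
For $\sigma>\tau$, set $Q=-k|Z-\bar Z|-C_k(\sigma-\tau)$ with $C_k$ large, so that the norm no longer increases. By dominated convergence, $\|\tilde w\|_2$ grows by a factor at most $e^{o(1/\ep)}$. Local parabolic estimates in the variables $(x,y/\ep)$ then yield
\[
\psi(\tau,\bar Z)\le\sup_Z\big(\psi(\sigma_0,Z)+Q(\sigma_0,Z)\big).
\]
Letting $k\to\infty$ and using (C) proves \eqref{dpp}.
\end{proof}

\begin{lem}[Lower bound]\label{lem:low}
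Let $y\in H^1((0,\tau);Y)$ with $y(0)=y_0$, let $0\le s\le\tau$, and let $\ep t_\ep\to\tau>0$. Let $\zeta^\ep$ be uniformly Lipschitz functions with $\zeta^\ep(0)$ bounded. Suppose that $p^\ep(\sigma/\ep,\zeta^\ep(\sigma/\ep)+\cdot)$ converges locally uniformly to $\Phi$ for a.e. $\sigma<s$, and to $0$ for a.e. $\sigma\in(s,\tau)$. Then
\[
\ep\log\int_Yw^\ep(t_\ep,\zeta^\ep(t_\ep),\cdot)\ge\int_0^sE(y)+\int_s^\tau\Big(y-\frac12\Big)-\int_0^\tau\frac{\dot y^2}2-\frac\ep2\int_0^{t_\ep}(\dot\zeta^\ep)^2dt-o(1).
\]
\end{lem}

\begin{proof}
By density, we may assume that $y$ is smooth and avoids $\partial Y$. In the variables $(x,y/\ep)$ the equation is $w_t=\hf\Delta w+Vw$. By \eqref{data}, some unit square with bounded $x$ and with trait $y_0+o(1)$ carries an initial mass at least $\kappa\ep$. Shift the trait path by $o(1)$ so that it starts at this trait.

Let $\phi,\chi\in C_c^\infty(\R)$ have unit $L^2$ norm, and let $m(t)$ be the translate of $\phi^2\otimes\chi^2$ by $a(t)=(\zeta^\ep(t),y(\ep t)/\ep)$. Completing the square and using $\int\nabla m=0$, we get
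\begin{align*}
\frac d{dt}\int m\log w&=\int m\Big(V+\hf|\nabla\log w|^2+\Big(\dot a-\frac{\nabla m}{2m}\Big)\cdot\nabla\log w\Big)\\
&\ge\int mV-\hf\|\phi'\|_2^2-\hf\|\chi'\|_2^2-\hf|\dot a|^2.
\end{align*}
Fix $\eta>0$ and choose $\|\chi'\|_2^2\le\eta$. Divide $[0,s]$ and $[s,\tau]$ into finitely many intervals, on each of which a single $\phi$ realizes $\mathcal E[\Phi](y(\sigma))=E(y(\sigma))$, respectively $\mathcal E[0](y(\sigma))=y(\sigma)-\hf$, up to $\eta$. Integrate the inequality over each interval. By the inequalities of Jensen and Harnack, passing from one density $m$ to the next, or to the final point, takes one unit of time and costs $O(1)$. The initial and final conversions between mass and density cost $O(|\log\ep|)$. Multiply by $\ep$, use dominated convergence, and let $\eta\to0$.
\end{proof}

\section{The optimization problem}\label{s:opt}

\subsection{The switching time}
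Since $E''\le1$ and $s<\pi/2$, Poincar\'e's inequality shows that $I(s,\cdot)$ is strictly concave. Its maximizer is therefore unique and depends continuously on $(s,\tau)$. It is nondecreasing, since otherwise its running maximum would do better. Let $b$ be its terminal value. Truncating maximizers, and extending them by a constant, gives
\begin{equation}\label{dG}
\partial_\tau G(s,\tau)=b-\hf,\qquad G(s,\tau')\ge G(s,\tau)+(\tau'-\tau)(b-\hf)\quad(\tau'>\tau).
\end{equation}
For $0<s<\pi/2$ and $y(0)=y_0$, the explicit action of the harmonic oscillator gives
\begin{equation}\label{osc}
\frac12\int_0^s(y^2-\dot y^2-q^2)\le-\frac{\cot s}2\big(y(s)-q(s)\big)^2,
\end{equation}
with equality exactly when $\ddot y=-y$. As $E(y)\le\hf y^2$, it follows that $G(\tau,\tau)=0$, with maximizer $y_0\cos(\tau-\sigma)/\cos\tau$. With $h=\tau-s$, the part of $I$ on $[s,\tau]$ is at most $h(y(s)-\hf)+h^3/6$. Maximizing over $y(s)$, we obtain
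\begin{equation}\label{Gup}
2G(s,\tau)\le h\big(2q(s)-1+h\tan s+\tfrac13h^2\big).
\end{equation}
If $b<1$, the maximizer stays in $[y_0,1)$ and solves $\ddot y=-y$ on $(0,s)$ and $\dot y=\tau-\sigma$ on $[s,\tau]$. In that case \eqref{Gup} is an equality and
\begin{equation}\label{expl}
y(s)=q(s)+h\tan s,\qquad b=y(s)+\hf h^2.
\end{equation}

A \emph{lineage} $(s,y)$ ending at $(\tau,X)$ is the path with trait $y(\cdot)$ whose position equals $P$ on $[0,s]$ and then moves to $X$ with constant \emph{slope} $v=(X-P(s))/(\tau-s)$. Its \emph{score} is
\[
F(s,y)=I(s,y)-\frac{(X-P(s))^2}{2(\tau-s)}.
\]
We allow $s=\tau$ when $X=P(\tau)$, and the last term is then zero. The function
\[
\beta(y):=E(y)-(y-\hf)
\]
is nonincreasing, and equals $\hf(1-y)_+^2$ for $y\ge0$. Its monotonicity implies that two lineages ending at the same $(\tau,X)$ satisfy the exchange inequality
\begin{equation}\label{exch}
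F(s\wedge s',y\vee y')+F(s\vee s',y\wedge y')\ge F(s,y)+F(s',y').
\end{equation}
Indeed, for $s'\le s$ the difference of the two sides is $\int_{s'}^s(\beta(y\wedge y')-\beta(y))$.

\begin{lem}[On the switching time]\label{lem:switch}
The numbers $\tau_*$ and $s_*<\tau_*$ exist, and $\hf<q(\tau_*)<1$. All lineages ending at $(\tau_*,P(\tau_*))$ have nonpositive score.
\end{lem}

\begin{proof}
Take $\tau=\tau^\sharp$, $X=P(\tau)$ and $y(\sigma)=\cos(\tau-\sigma)$. For small $h=\tau-s$,
\[
F(s,y)=\frac12\int_s^\tau(q-v)^2-\int_s^\tau\beta(y)\ge\kappa h^3-Ch^5>0.
\]
So \eqref{switch} holds for some $\tau<\tau^\sharp$.

Next, fix $\bar\tau<\tau^\sharp$ and $\mu'\in(q(\bar\tau),1)$. On $[0,\bar\tau]$ we have $q-\hf+\hf\mu'^2-\mu'q\le-\kappa$. From \eqref{Gup} and $\hf v^2\ge\mu'v-\hf\mu'^2$ we obtain $h_0>0$ such that
\begin{equation}\label{short}
F(s,y)<-\mu'r\qquad\text{if }\tau\le\bar\tau,\quad 0<\tau-s\le h_0,\quad X=P(\tau)+r,\quad r\ge0.
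\end{equation}
Thus, for $\tau\le\bar\tau$, the pairs $(s,\tau)$ satisfying \eqref{switch} form a compact set. This gives $s_*<\tau_*<\tau^\sharp$. The last assertion follows by continuity from earlier times.

Finally, suppose $q(\tau)\le\hf$ and $s<\tau$. Since $q(s)=q(\tau)(\cos h-\sin h\tan s)$ and $\tan s<\cot h$, the bracket in \eqref{Gup} is at most
\[
\cos h-1+\tfrac13h^2+(h-\sin h)\cot h=h\cot h-1+\tfrac13h^2<0.
\]
So \eqref{switch} fails, and $q(\tau_*)>\hf$.
\end{proof}

\subsection{Dominant lineages}
From now on all lineages have $s\le\tau_*$, and $\Lambda(\tau,X)$ is the largest score of those ending at $(\tau,X)$. For $\tau\ge\tau_*$, a lineage is \emph{dominant} at $\tau$ if it ends at $(\tau,\Gamma(\tau))$, has $s\le s_*$ and has score zero. Dominant lineages correspond to the maximizers in \eqref{Gamma}. The \emph{leading} one is $(s(\tau),y_\tau)$, and $v(\tau)$ denotes its slope.

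\begin{lem}[On dominant lineages]\label{lem:dom}
Let $\tau\ge\tau_*$.
\begin{enumerate}[label=(\roman*)]
\item Consider a dominant lineage with slope $v$ and terminal trait $b$, and set $c=\frac v2+\frac{2b-1}{2v}$. Then $b>q(\tau_*)$, $0<v<c$, $c>c^*(b)$, and
\begin{equation}\label{line}
\Gamma(\tau')>\Gamma(\tau)+v(\tau'-\tau)\quad\text{for all }\tau'>\tau.
\end{equation}
\item $\Gamma$ is locally Lipschitz, and $c(\tau)$ is the value of $c$ for the leading lineage. In particular $c(\tau)>q(\tau_*)$. As $\tau'\downarrow\tau$, the dominant lineages at $\tau'$ converge to the leading one at $\tau$. The dominant lineage is unique for all but countably many $\tau$.
\item If $\tau>\tau_*$ and $X\ge\Gamma(\tau)$, every lineage realizing $\Lambda(\tau,X)$ has $s\le s_*$.
\item $\Lambda(\tau,\Gamma(\tau))=0$, and the lineages realizing this value have terminal traits in $(\hf,b(\tau)]$.
\end{enumerate}
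\end{lem}

\begin{proof}
\emph{Step 1: first inequalities.} Consider a lineage of score zero with $s<\tau$, whose trait maximizes $I(s,\cdot)$. By \eqref{osc}, $v^2\le2b-1$. If $b\ge1$, the inequality is strict, since equality would force $b=y(s)=q(s)<1$. If $b<1$, then \eqref{Gup} and \eqref{expl} give
\begin{equation}\label{2b}
2b-1=v^2+h\tan s+\tfrac23h^2.
\end{equation}
So $v^2<2b-1$ in all cases. By \eqref{dG}, $2G(s,\tau')>(\tau'-s)v^2$ for $\tau'>\tau$. This shows that \eqref{Gamma} is well defined and proves \eqref{line}. By \eqref{line} at $\tau_*$ and the convexity of $P$, every dominant lineage has $v>q(s)>0$. Hence also $v<c$.

\emph{Step 2: leaving after $s_*$ does not pay.} Let $\tau>\tau_*$, $X\ge\Gamma(\tau)$, and let $(s,y)$ end at $(\tau,X)$ with $s>s_*$. Suppose that its position $X_1$ at time $\tau_*$ is at least $P(\tau_*)$. We claim that some lineage leaving at $s_*$ has a strictly larger score.

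On $[0,\tau_*]$, replace $(s,y)$ by the lineage $(s_*,y\vee y_{\tau_*})$ ending at $X_1$. After $\tau_*$, replace $y$ by $y\vee b(\tau_*)$. If $X_1=P(\tau_*)$, the score does not decrease, by \eqref{exch} and Lemma~\ref{lem:switch}. This remains true for larger $X_1$, because the derivative of the score with respect to the endpoint is minus the slope, and the new slope is smaller. The new position has a corner at $\tau_*$ (when $s=\tau_*$, by \eqref{line}). Straightening it proves the claim.

\emph{Step 3: proof of (i).} If $b\ge1$, then $b>q(\tau_*)$ and $c>\sqrt{2b-1}=c^*(b)$. Assume $b<1$. Slightly increasing $s$ cannot produce a positive score. This follows from Lemma~\ref{lem:switch} if $\tau=\tau_*$, from \eqref{Gamma} if $s<s_*$, and from Step~2 and \eqref{line} otherwise. Therefore
\[
0\ge\partial_sF=\hf(1-y(s))^2-\hf(v-q(s))^2,
\]
which by \eqref{expl} means $h\tan s\ge1-v$. Then \eqref{2b} gives $2b-1-v\ge(1-v)^2+\frac23h^2>0$. In particular $v<1$, and
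\[
2v(c-b)=(1-v)(2b-1-v)>0.
\]
To see that $b>q(\tau_*)$, let $B(\sigma)=q(\sigma)+(\tau_*-\sigma)\tan\sigma+\hf(\tau_*-\sigma)^2$. Then $B(s)\le b<1$ and $B'\le(B-1)\tan\sigma$. So $B$ decreases strictly on $[s,\tau_*]$, and $b>B(\tau_*)=q(\tau_*)$.

\emph{Step 4: the remaining assertions.} By \eqref{exch} and the uniqueness of the maximizer of $I(s(\tau),\cdot)$, any other dominant lineage has $b\le b(\tau)$. It has $v>v(\tau)$ by the convexity of $P$. Since $v^2<2b-1$, its value of $c$ is strictly smaller than that of the leading lineage.

By \eqref{dG}, the function $P(s)+\sqrt{2(\tau-s)G(s,\tau)}$ has a continuous $\tau$-derivative near the maximizers, equal to $c$ at them. By the envelope theorem, $\Gamma$ is locally Lipschitz and its right and left derivatives are the largest and the smallest of these values (the latter for $\tau>\tau_*$). Moreover, limits of maximizers from the right realize the right derivative. One-sided derivatives differ at most on a countable set, so (ii) follows.

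Since $\Gamma'>q(\tau_*)$ after $\tau_*$, the assumption $X_1\ge P(\tau_*)$ of Step~2 always holds. This gives (iii), and $\Lambda(\tau,\Gamma(\tau))=0$. The upper bound in (iv) follows from \eqref{exch} as above. The lower bound follows from $0<v^2<2b-1$ if $s<\tau$, and from $q(\tau_*)>\hf$ if $s=\tau=\tau_*$.
\end{proof}

\subsection{Optimal paths are lineages}
For a continuous curve $\Xi$ and a function $e(\sigma,y)$, define
\[
g[\Xi,e](\sigma,X,y)=\begin{cases}(y-\hf)_+,&X<\Xi(\sigma),\\e(\sigma,y),&X=\Xi(\sigma),\\y-\hf,&X>\Xi(\sigma).\end{cases}
\]
The true growth rate behind the front is zero, but this larger value is more convenient. We call $e$ \emph{admissible} on $[0,T]$ if it is bounded, upper semicontinuous, at least $(y-\hf)_+$, nondecreasing and $1$-Lipschitz in $y$, equal to $E$ for $\sigma<\tau_*$, and
\begin{equation}\label{NP}
\limsup_{\sigma'\downarrow\sigma}e(\sigma',b(\sigma))<\hf c(\sigma)^2\qquad\text{for all }\sigma\in[\tau_*,T).
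\end{equation}

\begin{lem}[On optimal paths]\label{lem:path}
Let $e$ be admissible on $[0,T]$, $g=g[\Gamma,e]$, $0<\tau\le T$ and $\bar X\ge\Gamma(\tau)$. The paths maximizing $\mathcal A_g$ under the constraint $X(\tau)=\bar X$ are exactly the lineages realizing $\Lambda(\tau,\bar X)$. They lie strictly ahead of $\Gamma$ on $(s,\tau)$, and
\[
\max_yS_g(\tau,\bar X,y)=\Lambda(\tau,\bar X).
\]
\end{lem}

\begin{proof}
Since $g\ge y-\hf$, the action of a lineage is at least its score, with equality if it lies ahead of $\Gamma$ on $(s,\tau)$. So it suffices to show that any optimal path $(X,y)$ is a lineage of this kind. Its trait is nondecreasing, and $X$ is affine on each interval where $X\ne\Gamma$.

\emph{Step 1: the path is not behind the front at any time up to $\tau_*$.} An interval on which $X<\Gamma$ and which starts at $\sigma'<\tau_*$ carries a slope at most $q(\sigma')$. If $\sigma'=0$ and $X(0)<0$, the slope is even zero, since the starting point is free. As $\Gamma'>q(\sigma')$ a.e. after $\sigma'$, the path could never return to the front.

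\emph{Step 2: there is at most one excursion.} Let $\sigma_1$ be the first time in $[\tau_*,\tau]$ at which $X=\Gamma$, or $\sigma_1=\tau$ if there is none. Let $s'$ be the last time in $[0,\sigma_1\wedge\tau_*]$ at which $X=P$. With $z=X-P\ge0$, an integration by parts shows that the action on $[0,s']$ is
\[
\int_0^{s'}\Big(E(y)-\hf q^2-\hf\dot y^2-\hf\dot z^2+\dot q\,z-\beta(y)\one_{z>0}\Big).
\]
Translate the excursions of $z$ to the right, keeping their shapes and their order, until they fill an interval $[s,s']$ up to a null set. Since $\dot q$ is strictly increasing and $\beta(y(\cdot))$ is nonincreasing, the action increases strictly unless no excursion moves. Hence $X>\Gamma$ a.e. on $[s,\sigma_1]$. Comparing with the chord, we see that $X$ is affine there. So the path is a lineage $(s,y)$ on $[0,\sigma_1]$, strictly ahead of $\Gamma$ on $(s,\sigma_1)$.

\emph{Step 3: $\sigma_1=\tau$.} Suppose not, and write $v,b,c$ for $v(\sigma_1),b(\sigma_1),c(\sigma_1)$. On $[0,\sigma_1]$, replace the path by the lineage $(s_1,y\vee y_{\sigma_1})$, where $s_1=s\wedge s(\sigma_1)$. After $\sigma_1$, replace $y$ by $y\vee b$. By \eqref{exch} and Lemma~\ref{lem:dom}(iv), the new path is optimal too, and its action on $[0,\sigma_1]$ equals its score. It reaches the front at time $\sigma_1$ with a slope $v_1\le v$, and afterwards $y\ge b>\hf$.

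Note that $\hf c^2-(b-\hf)=\hf(c-v)^2$. By \eqref{NP} and the Lipschitz bound on $e$, there is $0\le\beta_1<\hf(c-v)^2$ such that
\[
g\le y-\hf+\beta_1\one_{X=\Gamma}\quad\text{along the path on }(\sigma_1,\sigma_1+h),
\]
for small $h$. Almost everywhere on $\{X=\Gamma\}$ we have $\dot X=\Gamma'=c+o(1)$ as $h\to0$. Therefore
\[
\beta_1\one_{X=\Gamma}\le(1-\kappa)\,\hf(\dot X-v_1)^2,
\]
with $\kappa>0$ independent of $h$. Now replace $X$ by its chord on $[s_1,\sigma_1+h]$. By the Cauchy--Schwarz inequality, the kinetic term decreases by at least
\[
\Big(1-\frac h{\sigma_1-s_1}\Big)\int_{\sigma_1}^{\sigma_1+h}\hf(\dot X-v_1)^2.
\]
For small $h$, optimality thus forces $\dot X=v_1<c$ on $(\sigma_1,\sigma_1+h)$. So the path falls behind the front, and keeps the slope $v_1$ until its next contact. By \eqref{line} there is no next contact, which contradicts $\bar X\ge\Gamma(\tau)$.
\end{proof}

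In particular, $S_g<0$ strictly ahead of $\Gamma$. For $\tau<\tau_*$, the only path with nonnegative action that ends on the front is $(P,y_\tau)$.

\section{Pushed versus pulled}\label{s:main}

\subsection{$\tau<\tau_*$ keeps the front pushed}

\begin{prop}[The pushed phase]\label{prop:push}
Let $0<\bar\tau<\tau_*$. There is $t_0$ such that, for small $\ep$ and $t_0\le t\le\bar\tau/\ep$, the equation $\rho(t,\cdot)=\hf$ has a unique root $\xi(t)$, and $\dot\xi$ is uniformly bounded. As $\ep\to0$, $t\to\infty$ and $\ep t\to\tau$ in this range,
\[
\ep\xi(t)\to P(\tau),\qquad\dot\xi(t)\to q(\tau),\qquad\|\rho(t,\xi(t)+\cdot)-\Phi\|_\infty\to0,
\]
and the local limit at $(t,\xi(t))$ is the wave $\Phi$ with speed and trait $q(\tau)$.
\end{prop}

\begin{proof}
Fix $\mu\in(q(\bar\tau),1)$. We shall choose small numbers $\eta$, $r$ and $\delta$, in this order. We write $z=x-\xi(t)$ and bootstrap the inequalities
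\begin{equation}\label{boot}
\|\rho(t,\xi(t)+\cdot)-\Phi\|_\infty\le\delta,\qquad|\dot\xi(t)-q(\ep t)|\le\delta.
\end{equation}
By interpolation, uniform closeness to a translate of $\Phi$ implies $C^1$ closeness. So the root $\xi$ is unique and $\dot\xi=-\rho_t/\rho_x$.

On bounded time intervals, $\int|y-y_0|u\,dy\to0$ uniformly, so $\rho^\ep$ tends to the solution of \eqref{scalar} with $y=y_0$. By the observation after Lemma~\ref{lem:liou}, there is $t_0$ such that, on any bounded subinterval of $[t_0,\infty)$, \eqref{boot} holds strictly for small $\ep$. Let $[t_0,T_\ep]$ be the maximal subinterval of $[t_0,\bar\tau/\ep]$ on which \eqref{boot} holds. Then $T_\ep\to\infty$. Along a subsequence, $\ep T_\ep\to\tau_1$ and $\ep\xi(\cdot/\ep)\to\Xi$ uniformly, with $\Xi(0)=0$ and $|\Xi'-q|\le\delta$ on $[0,\tau_1]$.

\emph{Step 1: rough exponential bounds.} For $g=g[P,E]$, Lemma~\ref{lem:path} shows that $S_g(\tau,P(\tau),y)<0$ unless $y=q(\tau)$. By upper semicontinuity, for small $r$ and all $\tau\le\bar\tau$,
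\[
S_g<-3r\quad\text{if }|X-P(\tau)|\le2r\text{ and }|y-q(\tau)|\ge\eta.
\]
Also $\Lambda(\tau,P(\tau)+r)<-\mu r$ for small $r$. Indeed, \eqref{short} with $\mu'>\mu$ handles $\tau-s\le h_0$, and the other lineages have scores at most $-\kappa$ because $\bar\tau<\tau_*$.

By \eqref{boot} and Lemma~\ref{lem:eig}, Lemma~\ref{lem:up} applies to $u$ with $g[\Xi,E]+C\delta$. By (C), the strict inequalities above persist for small $\delta$. Using \eqref{gauss} for large $X$, we obtain, uniformly on $[t_0,T_\ep]$,
\begin{gather}
u\le e^{-3r/\ep}\quad\text{if }|z|\le r/\ep\text{ and }|y-q(\ep t)|\ge\eta,\label{rough1}\\
\rho\le e^{-\mu r/\ep}\quad\text{at }z=r/\ep,\qquad\sup_{z\ge r/\ep}\rho\to0.\label{rough2}
\end{gather}

\emph{Step 2: tails.} For $R\le z\le r/\ep$, \eqref{boot} and \eqref{rough1} give
\[
\rho_t\le\hf\rho_{xx}+\big(q-\hf+C(\eta+\delta+e^{-R})\big)\rho+Ce^{-3r/\ep}.
\]
Since $\mu q-\hf\mu^2-(q-\hf)\ge\kappa$, large multiples of $e^{-\mu z}$ are supersolutions there when $R$ is large and $\eta,\delta$ are small. For $z\le-R$, the function $1-\rho$ solves a heat equation with potential at most $-\kappa$, because $\ymin>-\hf$. With \eqref{gauss} at time $t_0$ and \eqref{rough2}, comparison yields
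\begin{equation}\label{tails}
\rho\le Ce^{-\mu z}\quad(0\le z\le r/\ep),\qquad1-\rho\le Ce^{\kappa z}\quad(z\le0).
\end{equation}

\emph{Step 3: a single trait is present at almost every time.} Consider a local limit at $(t_n,\xi(t_n))$, with $t_n\le T_{\ep_n}$ and $q:=\lim q(\ep_nt_n)$. For $t\le0$ it satisfies \eqref{boot} and \eqref{tails}, and its traits lie in $[q-\eta,q+\eta]$. Let $\phi$ solve the adjoint equation
\[
-\phi_t=\hf\phi_{xx}+V(\rho,\yb)\phi\quad(t<0),\qquad\phi(0,\cdot)=\one_{[-1,1]}.
\]
Then $\int\phi\rho\,dx$ is constant and of order one. Harnack's inequality gives $\phi\le C$ for $|z|\le R$. For $|z|\ge R$, the function $e^{qz}$ is a supersolution of the adjoint equation, because $\hf q^2>(q-\hf)_+$. Hence $\phi\le Ce^{qz}$.

Since $0<q<\mu$, a fixed part of $\int\phi\rho$ comes from a bounded range of $z$. Harnack's inequality now gives $\phi\ge\kappa$ for $|z|\le1$ and $t\le-1$. By \eqref{fisher},
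\[
\frac d{dt}\int\phi\rho\yb\,dx=\int\phi\rho(1-\rho)\Var\,dx.
\]
The integral on the left is bounded. So $\Delta(t):=\int_{|z|\le1}\Var\,dx$ satisfies $\int_{-\infty}^0\Delta\le C$, with $C$ independent of the local limit.

Cutting $[t_0,T_\ep]$ into intervals of a fixed length $n$, we deduce that $\limsup\ep\int_{t_0}^{T_\ep}\Delta^\ep dt\le C/n$ for every $n$. Along a further subsequence, $\Delta^\ep(\sigma/\ep)\to0$ for a.e. $\sigma<\tau_1$. At such a time each local limit has a single trait $y$, and by Lemma~\ref{lem:liou}(a) its mass is $\Phi(x-yt)$. Thus, for a.e. $\sigma<\tau_1$, $\rho(\sigma/\ep,\xi+\cdot)\to\Phi$ uniformly, and
\begin{equation}\label{speed}
\text{every limit point $y$ of $\dot\xi(\sigma/\ep)$ satisfies }\psi(\sigma,\Xi(\sigma),y)\ge0.
\end{equation}
In particular, Lemma~\ref{lem:up} now applies with $g=g[\Xi,E]$, without any error term.

\emph{Step 4: the secant law.} Let $0<\tau<\tau_1$ and $\psi(\tau,\Xi(\tau),y_1)\ge0$. Some path $(X,y)$ ending at $(\Xi(\tau),y_1)$ has $\mathcal A_g\ge0$. By (C) and Lemma~\ref{lem:path}, it is as close to $(P,y_\tau)$ as we wish if $\delta$ is small, uniformly in $\tau\le\bar\tau$. Its trait therefore stays in a fixed compact subset of $(0,1)$. Setting $\omega=X-\Xi$, we have $g\le\hf y^2-\kappa\one_{\omega\ne0}$ along the path, with $\kappa$ independent of $\delta$. Since $\omega(0)\le0=\omega(\tau)$,
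\begin{align*}
\frac12\int_0^\tau(\Xi'^2-\dot X^2)&\le\int_0^\tau\Big(\dot q\,\omega-(\Xi'-q)\dot\omega-\hf\dot\omega^2\Big)\\
&\le\big(\dot q(\bar\tau)\|\omega\|_\infty+\hf\delta^2\big)|\{\omega\ne0\}|\le\kappa|\{\omega\ne0\}|.
\end{align*}
Together with \eqref{osc}, this gives
\begin{equation}\label{gr1}
\cot\tau\,(y_1-q(\tau))^2\le\int_0^\tau(q^2-\Xi'^2).
\end{equation}
On the other hand, apply Lemma~\ref{lem:low} to $u$ with $s=\tau$, $y=y_\tau$ and $\zeta^\ep=\xi$ (extended by a constant before $t_0$). As $\rho\le1$, we get $\liminf\int_0^\tau\dot\xi(\sigma/\ep)^2d\sigma\ge\int_0^\tau q^2$. Hence
\[
M(\tau):=\limsup\int_0^\tau\big(\dot\xi(\sigma/\ep)-q\big)^2d\sigma\ge\int_0^\tau(2q^2-2q\,\Xi')\ge\int_0^\tau(q^2-\Xi'^2).
\]
By \eqref{speed}, \eqref{gr1} and Fatou's lemma, $M(\tau)\le\int_0^\tau M(\sigma)\tan\sigma\,d\sigma$. Gronwall's lemma yields $M=0$, so $\Xi=P$.

\emph{Step 5: closing the bootstrap.} We now have $\psi\le S_{g[P,E]}$ on $[0,\tau_1]$. So every local limit at times $t\le T_\ep$ with $\ep t\to\tau$ has the single trait $q(\tau)$. By Lemma~\ref{lem:liou}(a) it is the corresponding wave. By \eqref{rough2} and \eqref{tails}, the convergence of the mass is uniform in $z$. Thus both left-hand sides in \eqref{boot} tend to zero at $t=T_\ep$, and $T_\ep=\bar\tau/\ep$ for small $\ep$. Every sequence $\ep\to0$ has a subsequence with these properties, which proves the proposition.
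\end{proof}

\subsection{$\tau>\tau_*$ makes the front pulled}
Let $e$ be the upper semicontinuous envelope of the function equal to $E(y)$ for $\sigma<\tau_*$ and to $\limsup_{\ep\to0}\mathcal E[\rho^\ep(\sigma/\ep,\cdot)](y)$ for $\sigma\ge\tau_*$. It meets all the requirements of admissibility except possibly \eqref{NP}. We say that $T\ge\tau_*$ is \emph{good} if Theorem~\ref{thm}(i) holds for $0<\tau<T$ and $e$ is admissible on $[0,T]$. Up to a good time, Lemma~\ref{lem:up} applies to $u$ with $g[\Gamma,e]$. By Proposition~\ref{prop:push}, $\tau_*$ is good.

\begin{prop}[The pulled phase]\label{prop:pull}
If $\tau_1$ is good, then $\tau_1+\delta$ is good for some $\delta>0$. Moreover, the convergence in Theorem~\ref{thm}(ii) holds at every $\tau\in(\tau_1,\tau_1+\delta)$ where the dominant lineage is unique.
\end{prop}

\begin{proof}
Write $v,b,c$ for $v(\tau_1),b(\tau_1),c(\tau_1)$, and $t_1=\tau_1/\ep$. Choose $c_1\in(c^*(b),c)$ close to $c$, and then $0<\eta<(c-c_1)/3$ small. The nonlinearity
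\[
f^+(\rho)=\rho(1+\eta-\rho)(\rho+b+\eta-\hf)
\]
is a rescaled cubic of the type \eqref{scalar}, whose minimal speed tends to $c^*(b)$ as $\eta\to0$. So it has a decreasing wave $\Psi$ of speed $c_1$ with $\Psi(0)=1+\eta/2$. On $[0,\infty)$, both $\Psi$ and $-\Psi'$ are comparable to $e^{-\mu z}$. By \eqref{disp}, our choices ensure that
\begin{equation}\label{mu}
v+\eta<\mu<\min(2v_0,c-\eta),\qquad v_0:=v-2\eta.
\end{equation}

Let $\ell$ solve \eqref{lin} with $p^\ep=\rho^\ep$ for $t\le t_1$ and $p^\ep=0$ afterwards, and let $L=\int_Y\ell\,dy$. Thus $\ell$ is the linearized evolution of $u(t_1)$, and $u\le e^{C(t-t_1)}\ell$ for $t\ge t_1$. Lemmas~\ref{lem:up} and \ref{lem:path} apply to $\ell$ at all times, once $e$ is replaced by $(y-\hf)_+$ after $\tau_1$. Indeed, the modified function satisfies \eqref{NP} by Lemma~\ref{lem:dom}(i). Below, $\tau_1\le\ep t\le\tau_1+\delta$, and $\delta$ is decreased finitely many times.

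\emph{Step 1: exponential bounds.} By Lemma~\ref{lem:dom}(iv), upper semicontinuity and Gaussian bounds, there are $y_1>\hf$ and $r,\kappa_0>0$ such that, for small $\delta$ and $\ep$,
\begin{equation}\label{traits}
u+\ell\le e^{-2\kappa_0/\ep}\quad\text{if }\ep x\ge\Gamma(\tau_1)-r\text{ and }y\notin[y_1,b+\eta].
\end{equation}
We may also assume that, for $\tau_1\le\sigma\le\tau_1+\delta$ and $X\ge\Gamma(\sigma)$,
\begin{equation}\label{slope}
\Lambda(\sigma,X)\le\max\big\{-(v-\eta)(X-\Gamma(\sigma)),\,-2\kappa_0\big\}.
\end{equation}
Indeed, the score of a lineage is a concave decreasing function of $X$. At $X=\Gamma(\sigma)$ it is nonpositive, with derivative equal to minus the slope. If that slope is below $v-\eta$, then $s$ is smaller than $s(\tau_1)$ by a fixed amount, and the score is bounded away from zero.

\emph{Step 2: the front of the linearized equation.} Let $(\ep t,\ep x)\to(\sigma,\Gamma(\sigma))$ with $\sigma>\tau_1$. Apply Lemma~\ref{lem:low} along a dominant lineage, following the curve $\xi$ of Proposition~\ref{prop:push} up to time $s/\ep$ and then a straight line. This line lies ahead of $\Gamma$ by Lemma~\ref{lem:path}, so $p^\ep\to0$ along it. With the upper bound, we get $\ep\log L(t,x)\to0$.

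Write $L=\iint H_{t-t_1}(x-x')m(t,x',y)\,dx'dy$, where $m$ is the linearized evolution of $u(t_1)$ without spatial diffusion. Let $\langle\cdot\rangle$ be the average with respect to the normalized integrand, and $\mathsf v=(x-x')/(t-t_1)$. Then
\begin{equation}\label{logder}
-\frac{L_x}L=\langle\mathsf v\rangle,\qquad\frac{L_t}L=\big\langle\hf\mathsf v^2+y-\hf\big\rangle-\frac1{2(t-t_1)}.
\end{equation}
By Lemma~\ref{lem:up} with truncation at $\tau_1$, and Lemma~\ref{lem:path}, the law of $(\mathsf v,y)$ concentrates on the slopes and terminal traits of the dominant lineages at $\sigma$. Large values of $\mathsf v$ are controlled by the Gaussian factor. By Lemma~\ref{lem:dom}(ii), these pairs tend to $(v,b)$ as $\sigma\downarrow\tau_1$.

Fix any $\tau_1<\tau_2<\tau_3<\tau_1+\delta$. For $\ep t\ge\tau_2$, in a neighborhood of $\Gamma$ of fixed size in slow variables, $-L_x/L$ and $-L_t/L_x$ are therefore within $\eta$ of $v$ and $c$. There the equation $L(t,\xi(t))=1$ defines a new curve $\xi$, with $\ep\xi(t)-\Gamma(\ep t)\to0$ and $|\dot\xi-c|\le\eta$.

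Let $\hat\xi(t)$ be equal to $[\Gamma(\ep t)+\eta(\tau_3-\ep t)]/\ep$ for $\ep t\le\tau_2$, and to the maximum of this quantity and $\xi(t)$ afterwards. For small $\ep$ it is Lipschitz, its derivative is at least $c-2\eta$, and $\hat\xi=\xi$ for $\ep t\ge\tau_3+o(1)$. We use the bound on $L_x/L$ near $\xi$ and \eqref{slope} elsewhere. With $z=x-\hat\xi(t)$, this gives
\begin{equation}\label{Lbound}
L\le e^{-v_0z}+e^{-\kappa_0/\ep}\qquad\text{for }z\ge0,\quad\tau_1\le\ep t\le\tau_1+\delta.
\end{equation}

\emph{Step 3: the tail of $u$ is that of $\ell$.} Put $W=\int_Y|u-\ell|\,dy$, so that $W(t_1)=0$ and $|\rho-W|\le L$. The reaction term in the equation for $u-\ell$ is
\[
V(\rho,y)(u-\ell)+\big(V(\rho,y)-V(0,y)\big)\ell.
\]
Kato's inequality, \eqref{traits} and the monotonicity of $V$ in $y$ give, for $z\ge0$,
\begin{align*}
W_t-\hf W_{xx}&\le V(\rho,b+\eta)W+C\rho L+Ce^{-2\kappa_0/\ep}\\
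&\le f^+(W)+Ce^{-v_0z}W+Ce^{-2v_0z}+Ce^{-\kappa_0/\ep}.
\end{align*}
In the second line we used $|\rho-W|\le L$ and \eqref{Lbound}. This is a closed scalar inequality. On $\{z\ge a\}$, the function
\[
\Psi(z-a)+e^{-\kappa_0/\ep+C_1(t-t_1)}
\]
is a supersolution if $a$ and $C_1$ are large. Indeed, the excess of the speed of $\hat\xi$ over $c_1$ produces a term $\eta|\Psi'|$, which absorbs the two terms decaying in $z$ because $\mu<2v_0$. At $z=a$ we have $W\le1+L\le\Psi(0)$. Taking $C_1\delta<\kappa_0/2$, we conclude that
\begin{equation}\label{W}
W\le Ce^{-\mu z}+e^{-\kappa_0/(2\ep)}\qquad(z\ge0),
\end{equation}
where $C$ and $\delta$ do not depend on $\tau_2,\tau_3$. By \eqref{mu}, there are then fixed $R,\rho_1>0$ with $\rho(t,\xi(t)+R)\ge\rho_1$ for $\ep t\ge\tau_3+o(1)$.

\emph{Step 4: saturation behind the front.} Since $\ymin>-\hf$, the function $w=1-\rho$ satisfies $w_t\le\hf w_{xx}+C(w-\eta')_+$ for all small $\eta'>0$. Compare it with translates of $\eta'+e^{x+(C+1)t}$, starting from slow times just below $\tau_1$. For every $r'>0$ this gives
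\begin{equation}\label{back}
\rho\to1\quad\text{uniformly on }\{\ep x\le\Gamma(\tau_1)-C(\ep t-\tau_1)-r'\}.
\end{equation}
For small $\delta$, this covers $\{\ep x\le\Gamma(\tau_1)-r/2\}$. On $\{\ep x\ge\Gamma(\tau_1)-r\}$, \eqref{traits} yields $\rho_t\ge\hf\rho_{xx}+f_{y_1}(\rho)-o(1)$.

As $y_1>\hf$, every nontrivial solution of \eqref{scalar} with $y=y_1$ and values in $[0,1]$ tends to $1$ uniformly on $|x|\le t/4$ \cite{AW}. We apply this, with Harnack's inequality, on successive time intervals of fixed length. For each $\eta'>0$ we obtain $T$ such that, for small $\ep$,
\[
\rho(t,x)\ge\rho_1\quad\Longrightarrow\quad\rho(t',x')\ge1-\eta'\ \text{ whenever }t'\ge t+T+4|x'-x|,
\]
provided that $\ep x,\ep x'\ge\Gamma(\tau_1)-3r/4$ and $\ep t'\le\tau_1+\delta$.

Fix $\sigma\in(\tau_1,\tau_1+\delta)$ and take $\tau_3-\tau_1$ much smaller than $\sigma-\tau_1$. Apply the implication to the points given by \eqref{back} at time $t_1$, and to the points $\xi(t)+R$. The gap between these two families has width $O(\tau_3-\tau_1)/\ep$, and is filled before time $\sigma/\ep$. Hence, for $\ep t$ near $\sigma$ and small $\ep$,
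\begin{equation}\label{sat}
\rho(t,x)\ge1-\eta'\quad\text{for }x\le\xi(t)-R(\eta'),
\end{equation}
with $R(\eta')$ independent of $\sigma$. Since $\rho\le L+W$, \eqref{Lbound}--\eqref{sat} prove Theorem~\ref{thm}(i) on $[\tau_1,\tau_1+\delta)$.

\emph{Step 5: the profile.} Let $\sigma_n\downarrow\tau_1$, and let $\ep_n\to0$ sufficiently fast. Consider a local limit $\nu$ at $(\sigma_n/\ep_n,\xi(\sigma_n/\ep_n))$, and now put $z=x-ct$. The traits of $\nu$ are at most $b$, since $\eta$ in \eqref{traits} can be taken arbitrarily small on shorter intervals. By Step~2, $\ell\,dy$ tends to $e^{-vz}\delta_b$. By \eqref{W} and \eqref{sat},
\[
\|\nu-e^{-vz}\delta_b\|_{TV}\le Ce^{-\mu z}\quad(z\ge0),\qquad\rho\to1\quad(z\to-\infty),
\]
uniformly in $t$.

We show that no smaller trait is present. By \eqref{fisher}, the bounded function $\phi=b-\yb\ge0$ satisfies, in the moving frame,
\[
\phi_t\le\hf\phi_{zz}+(c+\rho_z/\rho)\phi_z,
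\]
and it tends to $0$ uniformly as $z\to+\infty$. For $z\le-R'$ with $R'$ large, the drift is at least $c/2$, so $e^{-cz/2}$ is a strict supersolution. Letting the initial time tend to $-\infty$, we see that the supremum of $\phi$ on $\{z\le-R'\}$ equals its supremum on $\{z=-R'\}$. If $\sup\phi$ were positive, it would therefore be attained by a limit of time translates. The strong maximum principle would then contradict the limit at $+\infty$.

So $\nu=\rho\,\delta_b$, and by Lemma~\ref{lem:liou}(b), $\rho$ is a translate of $\Phi_{b,c}$. The tail bounds make the convergence of the mass uniform in $z$. By Lemma~\ref{lem:eig},
\[
\limsup_{\sigma\downarrow\tau_1}e(\sigma,b)=\mathcal E[\Phi_{b,c}](b)<\hf c^2.
\]
Since $b(\cdot)$ and $c(\cdot)$ are right-continuous, \eqref{NP} holds on $[\tau_1,\tau_1+\delta)$ for small $\delta$. Thus $\tau_1+\delta$ is good.

Finally, let $\tau\in(\tau_1,\tau_1+\delta)$ have a unique dominant lineage. By Lemmas~\ref{lem:up} and \ref{lem:path}, any local limit at $(\tau/\ep,\xi(\tau/\ep))$ has the single trait $b(\tau)$. By \eqref{logder}, $L$ tends there to $e^{-v(\tau)(x-c(\tau)t)}$, and $v(\tau)<\mu<c(\tau)$ by \eqref{mu}. So \eqref{W}, \eqref{sat} and Lemma~\ref{lem:liou}(b) identify the mass as a translate of $\Phi_{b(\tau),c(\tau)}$. The translation is fixed by the tail, so the whole family converges.
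\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
An increasing limit of good times is good. By Proposition~\ref{prop:pull}, every $T\ge\tau_*$ is therefore good, and (i) follows.

The intervals $(\tau_1,\tau_1+\delta)$ of Proposition~\ref{prop:pull} cover all but countably many points of $[\tau_*,\infty)$, because each uncovered point is the left endpoint of one of them. Let $N$ consist of the uncovered points and of the times with several dominant lineages. Then (ii) follows from Propositions~\ref{prop:push} and \ref{prop:pull} and Lemma~\ref{lem:dom}.

For $\tau\notin N$, Lemma~\ref{lem:path} shows that $(X_\tau,y_\tau)$ is the only path ending at position $\Gamma(\tau)$ with nonnegative action for $g[\Gamma,e]$, and gives its position relative to $\Gamma$. By (C), the paths which end there and lie at distance at least $r$ from it at time $\sigma$ have action at most $-\kappa$. Lemma~\ref{lem:up} with truncation at $\sigma$ then shows that $w^\ep$ is exponentially small at the front. This is (iii).

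The inequalities and the right-continuity in (iv) are contained in Lemmas~\ref{lem:switch} and \ref{lem:dom}. Lastly, the trait can reach $\ymax$ in unit time at bounded cost. So $G(s,\tau)=(\ymax-\hf)\tau+O(1)$ uniformly in $s\le s_*$, and $\Gamma(\tau)/\tau\to\sqrt{2\ymax-1}$. \qed

\end{document}
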